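\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bier}{\mathrm{Bier}}
\newcommand{\cc}{\mathbf c}
\newcommand{\aaa}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Spheres arising from subword complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai extended Bier's construction of simplicial spheres to multicomplexes, proved that the resulting spheres are shellable and edge decomposable, and asked for a construction of shellable spheres which also covers Kalai's squeezed spheres. We give one. For any Coxeter group, every proper order ideal in the increasing flip poset of a subword complex generates a ball, and we prove that the boundary of this ball is shellable. We prove edge decomposability for a subclass containing Murai's spheres, squeezed spheres and the letterplace spheres of D'Al\`i, Fl\o ystad and Nematbakhsh, and show that it fails in general. We also show that neither of Murai's two theorems extends to arbitrary polarizations of Artinian monomial ideals.
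\end{abstract}

\maketitle

\section*{Introduction}

Two classical sources of large families of simplicial spheres are Kalai's squeezed spheres \cite{Ka} and Bier's deleted joins of a complex with its Alexander dual. The former are shellable by a theorem of Lee \cite{Le}, and the latter by a theorem of Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ}. Murai \cite{Mu2} generalized Bier spheres as follows. For $\cc=(c_1,\dots,c_n)$, let $\Lambda_\cc$ be the join of the boundaries of simplices of dimensions $c_1,\dots,c_n$. Its facets correspond to the divisors of $x_1^{c_1}\cdots x_n^{c_n}$, and a proper multicomplex of such divisors generates a ball in $\Lambda_\cc$. The main results of \cite{Mu2} say that the boundary of this ball is shellable and edge decomposable. In the introduction of that paper, Murai asked for a general construction of shellable spheres containing both his spheres and squeezed spheres.

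The main purpose of this paper is to give such a construction. Let $W$ be any Coxeter group, $Q$ a word in its generators and $\pi\in W$. The facets of the subword complex $\Delta(Q,\pi)$ of Knutson and Miller \cite{KM} are the complements of the reduced words for $\pi$ inside $Q$. They are partially ordered by increasing flips \cite{PS}. A proper order ideal $M$ generates a ball $\B(M)$, and we call $\bier(M)=\partial\B(M)$ the \emph{Bier sphere of $M$}. Murai's spheres come from $W=(\ZZ/2\ZZ)^n$, and squeezed spheres come from the infinite dihedral group. We prove the following.
\begin{itemize}
\item $\bier(M)$ is shellable for all $W$, $Q$, $\pi$ and $M$ (Theorem \ref{shellable}).
\item $\bier(M)$ is edge decomposable if $\pi$ is a product of distinct generators or has only one reduced word (Theorem \ref{edge}). Some hypothesis on $\pi$ is necessary, even for right-angled groups (Proposition \ref{noedge}).
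\end{itemize}

The closest earlier generalization of Murai's construction is due to D'Al\`i, Fl\o ystad and Nematbakhsh \cite{DFN}. They attach a shellable ball to an order ideal of isotone maps from a finite poset to a chain. We call its boundary a \emph{letterplace sphere}. Fl\o ystad, Gabrielsen and Mafi \cite{FGM} showed that the Stanley--Reisner ideals of squeezed balls are regular quotients of letterplace ideals, which gives the two classical constructions a common algebraic origin. Letterplace spheres are covered by both of our theorems. As far as we know, neither their shellability nor their edge decomposability was known. For squeezed spheres we recover the results of \cite{Le} and \cite[Proposition 5.4]{Mu1}. Lee's theorem was recently extended in a different direction by Grisales G\'omez \cite{Gr}, who shelled the relative squeezed spheres of Novik and Zheng. We do not treat those spheres.

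There is a second natural way to try to strengthen Murai's theorems. His balls come from the standard polarization of Artinian monomial ideals. By \cite{FGM}, arbitrary polarizations give all full-dimensional balls in the spheres $\Lambda_\cc$, and Murai's result on $g$-vectors holds for the boundaries of all these balls \cite[Corollary 4.8]{Mu2}. We show that his two main theorems do not.
\begin{itemize}
\item The boundary of a full-dimensional ball in $\Lambda_\cc$ need not be shellable, and need not be edge decomposable (Theorem \ref{polarization}).
\end{itemize}
A non-shellable \emph{ball} in some $\Lambda_\cc$ is known from the work of Hall \cite{Ha,FGM}. To get a non-shellable \emph{sphere} from it, we prove that the boundary of the join of sufficiently many copies of any non-shellable ball is non-shellable (Theorem \ref{power}).

\section{Bier sphere of an order ideal}

We begin with some facts on shellings. We write $[m]=\{1,\dots,m\}$ and often omit the braces around a one-element set. Given a total order on the facets of a pure complex, let
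$$R(F)=\{v\in F: F\setminus v \text{ is contained in a facet earlier than } F\}.$$
The first facet $F$ containing a face $G$ always satisfies $R(F)\subset G$. The order is a \emph{shelling} if the converse holds, that is, if
\begin{equation}\label{criterion}
R(F)\subset G\subset F\ \Longrightarrow\ F \text{ is the first facet containing } G.
\end{equation}
Equivalently, each face $G$ satisfies $R(F)\subset G\subset F$ for at most one facet $F$. Equivalently again, the faces added at each step form an interval. A shelling induces a shelling of the link $\lk(G)$ of any face, with restriction sets $R(F)\setminus G$.

Balls and spheres are understood to be piecewise linear. A face of codimension one is a \emph{ridge}. A shellable, or more generally constructible, complex in which each ridge lies in at most two facets is a ball or a sphere \cite[Theorem 11.4]{Bj}. A face $G$ of a ball $B$ is \emph{interior} if $G\notin\partial B$. The link of an interior face is a sphere. The link of a face $G\in\partial B$ is a ball with boundary $\lk_{\partial B}(G)$.

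\begin{lemma}\label{interior}
Fix a shelling of a ball $B$. A face $G$ is interior if and only if $F\setminus R(F)\subset G\subset F$ for some facet $F$. In this case $F$ is the last facet containing $G$.
\end{lemma}

\begin{proof}
The link of $G$ is a sphere if and only if the induced shelling attaches some facet $F\setminus G$ along its whole boundary, that is, $R(F)\setminus G=F\setminus G$. After this step the part already shelled is a sphere, so it is the whole link.
\end{proof}

Let $W$ be a Coxeter group with length function $\ell$, let $\pi\in W$, and let $Q=(q_1,\dots,q_m)$ be a word in the generators which contains a reduced word for $\pi$. The \emph{subword complex} $\Delta(Q,\pi)$ has as facets the sets $F\subset[m]$ such that the letters at the positions outside $F$ form a reduced word for $\pi$. We say that $F$ \emph{uses} the positions in $[m]\setminus F$. This complex is a ball or a sphere \cite[Theorem 3.7]{KM}. Hence for $k\in F$ there is at most one $j\notin F$ such that $F'=(F\setminus k)\cup j$ is a facet. If it exists, we call $j$ the \emph{partner} of $k$, and $F'$ the \emph{flip} of $F$ at $k$.

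For $0\le i<k$, let $w_F(i,k)$ be the product, from left to right, of the letters $q_j$ with $i<j<k$ and $j\notin F$. A position $k\in F$ is a \emph{descent} of $F$ if
$$\ell(w_F(0,k)q_k)<\ell(w_F(0,k)).$$
Let $D(F)$ be the set of descents of $F$. The next lemma and Lemma \ref{ball}(i) are standard (see \cite{KM,PS}). We include the short proofs.

\begin{lemma}\label{flip}
Let $F$ be a facet and $k\in F$.
\begin{itemize}
\item[(i)] For $0\le i<k$, one has $\ell(w_F(i,k)q_k)<\ell(w_F(i,k))$ if and only if $k$ has a partner $j$ with $i<j<k$. In particular, $k\in D(F)$ if and only if $k$ has a partner smaller than $k$.
\item[(ii)] If $F'=(F\setminus k)\cup j$ is a flip, then $w_{F'}(0,h)=w_F(0,h)$ for $h>\max\{j,k\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j\notin F$ with $i<j<k$, and let $w'$ be the product $w_F(i,k)$ with the letter at $j$ left out. Cancelling the letters at positions $\le i$ and $>k$, we see that $j$ is the partner of $k$ if and only if $w_F(i,k)=w'q_k$. So (i) is the exchange property. For (ii), cancel the letters at positions $\ge h$ from the two words for $\pi$.
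\end{proof}

\begin{definition}
An \emph{order ideal} of $\Delta(Q,\pi)$ is a non-empty set $M$ of facets which is closed under flips at descents. It is \emph{proper} unless $\Delta(Q,\pi)$ is a sphere and $M$ consists of all its facets. We write $\B(M)$ for the complex generated by $M$.
\end{definition}

These are the non-empty order ideals of the increasing flip poset of \cite{PS}.

\begin{lemma}\label{ball}
Let $M$ be an order ideal of $\Delta(Q,\pi)$.
\begin{itemize}
\item[(i)] For each face $G$ of $\Delta(Q,\pi)$ there is a unique facet $F_G$ with $D(F_G)\subset G\subset F_G$. Any facet containing $G$ can be taken to $F_G$ by flips at descents outside $G$.
\item[(ii)] Ordering the facets in $M$ by the sum of their elements, with ties broken arbitrarily, gives a shelling of $\B(M)$ with $R(F)=D(F)$.
\item[(iii)] If $M$ is proper then $\B(M)$ is a ball.
\end{itemize}
\end{lemma}

\begin{proof}
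(i) A flip at a descent lowers the sum of the elements. So flipping at descents outside $G$ eventually gives a facet $F$ with $D(F)\subset G\subset F$. Such a facet uses a position $k\notin G$ if and only if $\ell(wq_k)<\ell(w)$, where $w$ is the product of the used letters at positions $\le k$. Since $w$ is determined by $\pi$ and the used positions $>k$, this determines $F$ from right to left.

(ii) Lemma \ref{flip}(i) gives $R(F)=D(F)$, and then (i) gives \eqref{criterion}.

(iii) If $\B(M)$ is a sphere then $M$ is closed under all flips. By (i) with $G=\emptyset$, we then have $\B(M)=\Delta(Q,\pi)$.
\end{proof}

\begin{definition}
The \emph{Bier sphere} of a proper order ideal $M$ is $\bier(M)=\partial\B(M)$.
\end{definition}

Each facet of $\bier(M)$ is uniquely of the form $F\setminus i$, where $F\in M$, $i\in F\setminus D(F)$, and the flip of $F$ at $i$ either does not exist or is not in $M$. We call such $(F,i)$ a \emph{boundary pair}.

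\begin{proposition}\label{special}
Bier spheres of multicomplexes, letterplace spheres and squeezed spheres are all of the form $\bier(M)$. In the first two cases $\pi$ can be taken to be a product of distinct generators. In the third case $\pi$ can be taken to have only one reduced word.
\end{proposition}

\begin{proof}
For multicomplexes, let $s_1,\dots,s_n$ be commuting generators and $\pi=s_1\cdots s_n$. Let $Q$ consist of $c_i+1$ copies of each $s_i$, at positions named $x_i^{(c_i)},\dots,x_i^{(0)}$ from left to right. The facets are the complements of the sets $\{x_1^{(a_1)},\dots,x_n^{(a_n)}\}$, so $\Delta(Q,\pi)=\Lambda_\cc$. Flipping at a descent means lowering one exponent $a_i$. Thus order ideals are multicomplexes, and $\B(M)$ is the ball of \cite{Mu2}.

Let $P$ be a finite poset and $\mathcal J$ a non-empty order ideal of the isotone maps $P\to[n]$, ordered pointwise. The facets of the complex of \cite{DFN} are the complements in $P\times[n]$ of the graphs of the maps in $\mathcal J$. Let $W$ be the right-angled Coxeter group with generators $s_p$, $p\in P$, in which distinct $s_p$ and $s_q$ commute exactly when $p$ and $q$ are incomparable. Take a linear extension $p_1,\dots,p_r$ of $P$ and let $\pi=s_{p_r}\cdots s_{p_1}$. Let $Q$ consist of $n$ copies of this word, numbered $n,\dots,1$ from left to right. Choosing each $s_p$ from the copy $\phi(p)$ gives a reduced word for $\pi$ if and only if $\phi$ is isotone. Flipping at a descent means lowering one value of $\phi$. If $\psi<\phi$ are isotone and $p$ is minimal with $\psi(p)<\phi(p)$, then lowering $\phi(p)$ to $\psi(p)$ keeps $\phi$ isotone. So the two notions of order ideal agree.

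Finally, let $s,t$ generate the infinite dihedral group. Let $Q=(s,t,s,\dots)$ have length $m$ and let $\pi=sts\cdots$ have length $m-2k$. The used positions $j_1<j_2<\cdots$ are characterized by $j_i\equiv i\pmod 2$. So the facets are the unions of $k$ disjoint pairs $\{j,j+1\}\subset[m]$. A flip at a descent lowers a facet in the componentwise order. Conversely, if $F'<F$ in that order, then moving one step to the left the first pair of $F$ at which they differ is a flip at a descent, and the result is still $\ge F'$. Hence the complexes $\B(M)$ are the squeezed balls of odd dimension. The even-dimensional ones are cones over these, and are obtained by appending a new generator to $Q$.
\end{proof}

\begin{remark}
Let $d=m-\ell(\pi)$. By Lemma \ref{ball}(ii), $h_i(\B(M))$ counts the facets in $M$ with $i$ descents. As in \cite[Theorem 1.14]{Mu2}, it follows that for $i\le (d-1)/2$
$$g_i(\bier(M))=\#\{F\in M:\#D(F)=i\}-\#\{F\in M:\#D(F)=d-i\}.$$
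\end{remark}

\section{Shellability}

Throughout this section $M$ is a proper order ideal of $\Delta(Q,\pi)$. For a boundary pair $(F,i)$, define $\kappa(F,i)\in\{0,1,2\}^m$ by $\kappa_i=1$ and
$$
\kappa_k=\begin{cases}0,&k\in F,\\ 2,&k\notin F\end{cases}\quad(k<i),
\qquad\quad
\kappa_k=\begin{cases}1,&k\in F,\\ 0,&k\notin F\end{cases}\quad(k>i).
$$
The first entry equal to $1$ is at $i$, so $\kappa(F,i)$ determines $(F,i)$. We order the facets of $\bier(M)$ by increasing lexicographic order of these vectors. The idea of reversing the comparison after a marked position is taken from the shelling in \cite[Section 2]{Mu2}. The proof is different, and starts by comparing adjacent facets.

\begin{lemma}\label{local}
Let $(F,i)$ be a boundary pair, and let $k\in F\setminus i$ with $k\notin R(F\setminus i)$.
\begin{itemize}
\item[(i)] If $k<i$ then $k\notin D(F)$.
\item[(ii)] If $k>i$ then $k$ has a partner $j$ in $F$ with $i<j<k$.
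\end{itemize}
\end{lemma}

\begin{proof}
Let $H=F\setminus\{i,k\}$. By assumption $F\setminus i$ is the first facet of $\bier(M)$ containing $H$. We identify this first facet.

Write $F_0=F_H=H\cup\{a,b\}$ with $a<b$. By Lemma \ref{ball}(i), $F_0\in M$ and $a,b\notin D(F_0)$. Flips at descents replace elements by smaller ones, so the same lemma shows that
\begin{equation}\label{least}
\min(F'\setminus H)\ge a\quad\text{for every facet } F'\supset H \text{ of }\Delta(Q,\pi).
\end{equation}

Suppose that $(F_0,b)$ is not a boundary pair. Then the flip $F_1=H\cup\{a,b'\}$ of $F_0$ at $b$ exists and is in $M$, and $b'>b$. We have $b'\in D(F_1)$. Also $a\notin D(F_1)$, since $F_0$ and $F_1$ agree before $b$. We claim that $(F_1,a)$ is a boundary pair.

If not, the flip $F_2=H\cup\{a',b'\}$ of $F_1$ at $a$ is in $M$, with $a'>a$ and $a'\in D(F_2)$. If $a'<b'$, then $b'\in D(F_2)$ by Lemma \ref{flip}(ii). If $a'>b'$, then $w_{F_2}(a,b')=w_{F_1}(a,b')$. The partner $b$ of $b'$ in $F_1$ lies between $a$ and $b'$, so Lemma \ref{flip}(i) again gives $b'\in D(F_2)$. Thus $F_2\setminus D(F_2)\subset H$, and $H$ is interior by Lemma \ref{interior}. This contradicts $H\in\bier(M)$ and proves the claim.

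Now consider all boundary pairs $(F',i')$ with $H\subset F'\setminus i'$. By \eqref{least}, their vectors agree before the position $a$. Those with $a\notin F'$ have $\kappa_a=2$. The others are among
$$(F_0,b),\qquad (F_1,a),\qquad (F_0,a).$$
The first of these has $\kappa_a=0$ and the other two have $\kappa_a=1$. The vectors of the last two first differ at $b$, where their entries are $0$ and $1$ respectively. Therefore $(F,i)=(F_0,b)$ if this is a boundary pair, and $(F,i)=(F_1,a)$ otherwise. In the first case $k=a<i$ and $k\notin D(F)$. In the second case $k=b'>i$ and its partner is $b$.
\end{proof}

We need one more fact. The \emph{Demazure product} $\delta(Q')$ of a word $Q'$ is obtained by reading $Q'$ from left to right and multiplying by exactly those letters which increase the length. If $Q'$ contains a reduced word for $w$, then $w\le\delta(Q')$ in the Bruhat order \cite[Lemma 3.4]{KM}. In particular, no reduced subword of $Q'$ is longer than $\ell(\delta(Q'))$.

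\begin{theorem}\label{shellable}
For any Coxeter group and any proper order ideal $M$ of a subword complex, $\bier(M)$ is shellable.
\end{theorem}

\begin{proof}
Fix a face $G$ of $\bier(M)$. We must show that at most one boundary pair $(F,i)$ satisfies $R(F\setminus i)\subset G\subset F\setminus i$. For such a pair, Lemma \ref{local} applies to every $k\in F\setminus(G\cup i)$.

Let $Q'$ be the subword of $Q$ at the positions $k>i$ with $k\notin G$. By Lemmas \ref{local}(ii) and \ref{flip}(i), $F$ uses a position $k$ of $Q'$ if and only if $q_k$ increases the length of $w_F(i,k)$. So $F$ uses exactly the letters of $Q'$ which are kept in forming $\delta(Q')$. In particular, $F\setminus[i]$ is determined by $G$ and $i$.

Next we show that
\begin{equation}\label{prefix}
F\cap[i]=F_G\cap[i].
\end{equation}
Take $F$ to $F_G$ by flips at descents outside $G$. Suppose that some flip changes the intersection with $[i]$, and let the first such flip be at $k$, with partner $j<k$. Until this flip, the descents in $[i]$ are those of $F$. These all lie in $G$, by Lemma \ref{local}(i) and because $i\notin D(F)$. Hence $j\le i<k$. The earlier flips preserve the number of used positions in $Q'$, and this flip raises it by one. We obtain a reduced subword of $Q'$ of length $\ell(\delta(Q'))+1$, which is impossible. This proves \eqref{prefix}.

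Thus $F$ is determined by $G$ and $i$, and it remains to show that $i$ is unique. Suppose that $(F',i')$ is a second such pair, with $i<i'$. Let $K=G\cup(F\cap[i])$. By Lemma \ref{local}(ii) we have $F\setminus D(F)\subset K\subset F$. So $K$ is an interior face of $\B(M)$ by Lemma \ref{interior}. On the other hand, \eqref{prefix} for both pairs gives $F'\cap[i]=F\cap[i]$. Hence $K\subset F'\setminus i'\in\bier(M)$, a contradiction.
\end{proof}

Using Proposition \ref{special}, or taking $M$ to be the set of all facets, we get the following.

\begin{corollary}
Letterplace spheres are shellable. The boundary of every non-spherical subword complex is shellable.
\end{corollary}

\begin{example}
Let $W$ be the symmetric group on three letters, $Q=(s,t,s,t,s,t)$ and $\pi=sts=tst$. Then $M=\{123,126,134,145\}$ is an order ideal. Its boundary pairs, in our order, are
$$(126,2),\ (145,4),\ (145,1),\ (134,1),\ (126,1),\ (123,1).$$
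They give the shelling $16,15,45,34,26,23$ of a hexagon.
\end{example}

\section{Edge decomposability}

An edge $\{u,v\}$ of a complex $\Sigma$ satisfies the \emph{Link condition} if $\lk_\Sigma(u)\cap\lk_\Sigma(v)=\lk_\Sigma(\{u,v\})$. The \emph{contraction} of this edge is the image of $\Sigma$ under the map identifying $u$ and $v$. The following notion is due to Nevo \cite{Ne}.

\begin{definition}
A sphere is \emph{edge decomposable} if it is the boundary of a simplex (possibly $\{\emptyset\}$), or if it has an edge which satisfies the Link condition and whose link and contraction are both edge decomposable.
\end{definition}

The contractions below are modelled on those in \cite{Mu1,Mu2}. It is convenient to perform them on balls instead of on their boundaries.

\begin{lemma}\label{contract}
Let $B$ be a ball on a set $V$, and let $u\ne v$ be elements of $V$. Assume that for all $G\subset V\setminus\{u,v\}$,
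\begin{itemize}
\item[(a)] if $G\cup u$ and $G\cup v$ are faces of $B$, then so is $G\cup\{u,v\}$;
\item[(b)] if $G\cup\{u,v\}$ is an interior face, then so is $G\cup u$ or $G\cup v$.
\end{itemize}
Let $\rho$ identify $u$ and $v$, and let $B'$ be generated by the sets $\rho(F)$, where $F\not\supset\{u,v\}$ is a facet of $B$. Assume that $B'$ is a ball or a sphere. Then $B'$ is a ball. Moreover, $\partial B$ is edge decomposable provided that $\partial B'$ is and, in case $\{u,v\}\in\partial B$, that $\partial\,\lk_B(\{u,v\})$ is.
\end{lemma}

\begin{proof}
By (a) and (b), the sphere $\Sigma=\partial B$ also has property (a). So in both $B$ and $\Sigma$, distinct facets not containing $\{u,v\}$ have distinct images. Since $\rho$ induces a chain map modulo $2$, the ridges lying in exactly one facet of $B'$ are the images of the facets of $\Sigma$ not containing $\{u,v\}$. These images generate $\rho(\Sigma)$. Indeed, if a facet $T$ of $\Sigma$ contains $\{u,v\}$, then $\rho(T)$ lies in the image of the other facet containing $T\setminus u$. Hence $B'$ is a ball and $\partial B'=\rho(\Sigma)$.

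If $\{u,v\}\in\Sigma$, then (a) is the Link condition and we are done. Otherwise (a) with $G=\emptyset$ shows that $u$ or $v$ is not a vertex of $\Sigma$, so $\Sigma\cong\partial B'$.
\end{proof}

For products of distinct generators, the induction runs in a larger class. Let $X_1,\dots,X_n$ be disjoint finite totally ordered sets. We call a non-empty set $M\subset X_1\times\cdots\times X_n$ \emph{weakly polymatroidal} if the following holds.
\begin{itemize}
\item[$(*)$] If $\aaa,\bb\in M$ agree in the first $i-1$ coordinates and $b_i<a_i$, then replacing $a_i$ by $b_i$ in $\aaa$ gives an element of $M$.
\end{itemize}
This is the condition of Kokubo and Hibi \cite{KH} for the monomials $a_1\cdots a_n$. Let $\B(M)$ be generated by the complements of the sets $\{a_1,\dots,a_n\}$, $\aaa\in M$, in $X_1\cup\dots\cup X_n$. By $(*)$, the lexicographic order is a shelling. So $\B(M)$ is a sphere if $M$ is the whole product, and a ball otherwise. Comparing links with those for the whole product, we see that a face $G$ of this ball is interior if and only if $\prod_i(X_i\setminus G)\subset M$.

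\begin{proposition}\label{weakly}
If $M\subsetneq X_1\times\cdots\times X_n$ is weakly polymatroidal, then $\partial\B(M)$ is edge decomposable.
\end{proposition}

\begin{proof}
We use induction on $\sum_i\#X_i$. If $n=1$, then $\partial\B(M)$ is the join of the boundaries of the simplices $M$ and $X_1\setminus M$. This is edge decomposable by \cite[Lemma 4.2]{Mu2}.

Let $n\ge2$. Let $v$ be the smallest second coordinate occurring in $M$, and let $u$ be the largest element such that some member of $M$ begins with $(u,v)$. We apply Lemma \ref{contract}. The link of $\{u,v\}$ comes from the members of $M$ avoiding $u$ and $v$, and these again satisfy $(*)$.

To check (a), let $\aaa\in M$ avoid $G\cup u$ and let $\bb\in M$ avoid $G\cup v$. We may assume $a_2=v$ and $b_1=u$. Then $a_1<u$, and replacing $b_1$ by $a_1$ gives a member of $M$ avoiding $G\cup\{u,v\}$.

To check (b), let $A_i=X_i\setminus(G\cup\{u,v\})$ and suppose $\emptyset\ne\prod_iA_i\subset M$. If $A_1$ has an element larger than $u$, then by $(*)$ the product stays in $M$ when $u$ is added to $A_1$. So $G\cup v$ is interior. Otherwise each $\aaa\in\prod_iA_i$ has $a_1<u$. By $(*)$ some member of $M$ begins with $(a_1,v)$, and by $(*)$ again we may replace $a_2$ by $v$. So $G\cup u$ is interior.

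The facets not containing $\{u,v\}$ come from those $\aaa\in M$ with $a_1=u$ or $a_2=v$. Their first two coordinates lie in the following chain for the componentwise order:
$$(x,v)\ \ (x<u),\qquad (u,v),\qquad (u,y)\ \ (y>v).$$
Label these pairs by $x$, $\rho(u)$ and $y$ respectively. Order $X'=\rho(X_1\cup X_2)$ according to the chain, with the remaining elements last. Then $B'=\B(M')$, where $M'\subset X'\times X_3\times\dots\times X_n$ is obtained by replacing each pair by its label.

Condition $(*)$ for $M'$ at the coordinates $X_3,\dots,X_n$ is inherited from $M$. For the first coordinate, let $\aaa,\bb\in M$ with $(b_1,b_2)<(a_1,a_2)$ in the chain. If $b_2<a_2$, then $a_1=u$ and some member of $M$ begins with $(u,b_2)$, so we may replace $a_2$ by $b_2$. After that we may replace $a_1$ by $b_1$. Thus $M'$ is weakly polymatroidal, and the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{edge}
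Let $M$ be a proper order ideal of $\Delta(Q,\pi)$. If $\pi$ is a product of distinct generators, or if $\pi$ has only one reduced word, then $\bier(M)$ is edge decomposable. In particular, letterplace spheres are edge decomposable.
\end{theorem}

\begin{proof}
If $\pi=1$ then $\B(M)$ is a simplex. Let $\pi=s_n\cdots s_1$ with distinct $s_i$ and $n\ge1$. Let $X_i$ be the set of positions of $s_i$ in $Q$, ordered from right to left. Add the positions of all other letters, which are never used, to the end of $X_1$. A facet corresponds to a choice of a position $a_i$ of each $s_i$, such that $a_j$ is to the left of $a_i$ whenever $i<j$ and $s_is_j\ne s_js_i$.

In the situation of $(*)$, replace $a_i$ by $b_i$. The conditions involving smaller indices still hold, because they hold for $\bb$. Those involving larger indices still hold, because $b_i$ is to the right of $a_i$. So the replacement is a flip at a descent. Hence $M$ is weakly polymatroidal, and Proposition \ref{weakly} applies.

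Now let $\pi$ have only one reduced word. We may assume $\ell(\pi)\ge2$, and we let this word end in $ts$. We use Lemma \ref{contract} and induction on $m$. The link of a face $G$ in $\B(M)$ comes from an order ideal for $\pi$ and the word $Q$ with the positions $G$ deleted. So it is enough to find $u,v$ satisfying (a) and (b) such that $B'$ comes from an order ideal for $\pi s$ and a shorter word. By Lemma \ref{interior}, (b) holds if every $F\in M$ containing $\{u,v\}$ has $u$ or $v$ as a descent.\smallskip

[\textit{Case 1}] Suppose that some position $v$ is used by no facet in $M$. Replace the letters at all such positions by a new generator. This keeps $M$ an order ideal. Let $u$ be the last position used by some facet in $M$, so that $q_u=s$. Condition (a) holds because $v$ lies in every facet in $M$. If $u\in F\in M$, then $w_F(0,u)=\pi$ and $u\in D(F)$, which gives (b). The complex $B'$ is generated by the facets in $M$ which use $u$. They form an order ideal for $\pi s$ and the word with the position $u$ deleted.\smallskip

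[\textit{Case 2}] Suppose that every position is used by some facet in $M$. Then $q_m=s$. Let $v$ be the last position with $q_v\ne s$, and let $u=v+1$. A facet uses at most one position $\ge u$, and it uses exactly one if it uses $v$. Hence $q_v=t$.

For (a), let $F,F'\in M$ contain $G\cup u$ and $G\cup v$ respectively. We may assume that $F$ uses $v$ and $F'$ uses $u$. Then $F$ uses some $h>u$, so $h\notin G$. This $h$ is a descent of $F'$ with partner $u$, and the flip contains $G\cup\{u,v\}$. For (b), let $F\supset\{u,v\}$. If $F$ uses some $h>u$, then $w_F(0,v)=\pi s$ and $v\in D(F)$. Otherwise $w_F(0,u)=\pi$ and $u\in D(F)$.

Let $Q'$ be obtained from $Q$ by deleting the position $v$ and changing the letters at $u,\dots,m$ to $t$. Call the identified vertex $u$. Then $\rho$ is a bijection from the facets of $\Delta(Q,\pi)$ not containing $\{u,v\}$ to the facets of $\Delta(Q',\pi s)$. A facet using $v$ and $h\ge u$ goes to one using $h$. A facet using $u$ but not $v$ goes to one using no position $\ge u$.

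A flip of $\rho(F)$ at a descent $k<v$ is the image of the flip of $F$ at $k$. A flip of $\rho(F)$ at a descent $h\ge u$ moves its last used position to $h$. It is the image of the facet obtained from $F$ by flipping at $v$ if $v\in F$, and then at $h$ if $h>u$. Both are flips at descents. So the facets of $B'$ form an order ideal of $\Delta(Q',\pi s)$.
\end{proof}

Unlike shellability, edge decomposability does not hold for all $\pi$. A minimal non-face of a complex is called a \emph{missing face}. An edge $\{u,v\}$ contained in a missing face $N$ violates the Link condition, as the face $N\setminus\{u,v\}$ shows.

\begin{proposition}\label{noedge}
For a right-angled Coxeter group of rank $3$, there is an $8$-dimensional sphere $\bier(M)$ on $15$ vertices which is not edge decomposable.
\end{proposition}

\begin{proof}
Let $W$ be generated by involutions $r,s,t$ with the single further relation $rs=sr$. Let $\pi=rstrs$, and take the following word $Q$, with positions named as shown:
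$$
\begin{array}{ccccccccccccccc}
r&s&t&r&s&t&r&s&t&r&r&r&s&s&s\\
x_5&y_5&z_3&x_4&y_4&z_2&x_3&y_3&z_1&x_2&x_1&x_0&y_2&y_1&y_0
\end{array}
$$
Write $[a,a';e;b,b']$ for the facet using $x_a,y_{a'},z_e,x_b,y_{b'}$, where $a,a'\le e+1<b,b'$. Every facet has this form, and flipping at a descent means lowering one of the five parameters. Let $M$ consist of the facets which are componentwise at most one of
$$[2,2;1;3,3],\quad[3,1;2;4,4],\quad[1,1;3;5,5],\quad[4,0;3;5,5]$$
or one of their images under the symmetry $x_i\leftrightarrow y_i$. Let $\Sigma=\bier(M)$.

If $F$ is maximal in $M$, then $F\setminus D(F)$ is interior, while $F\setminus v\in\Sigma$ for all $v\in F\setminus D(F)$. So $F\setminus D(F)$ is a missing face of $\Sigma$. The four facets above give the missing faces
\begin{equation}\label{four}
x_4x_5y_4y_5z_2z_3,\quad x_5y_2y_3y_5z_1z_3,\quad x_2x_3x_4y_2y_3y_4,\quad y_1y_2y_3y_4z_1z_2.
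\end{equation}
We claim that the following sets are missing faces too:
\begin{align*}
N_1&=x_0x_1x_3y_0y_1,& N_2&=x_0x_1y_0y_1y_2,& N_3&=x_0x_1y_0z_1z_2,\\
N_4&=x_0x_1x_2x_3z_3,& N_5&=x_0x_1x_2x_4x_5,& N_6&=x_0x_1x_2y_4y_5.
\end{align*}
The sets $N_1,N_2,N_3$ are the descent sets of $[2,2;1;4,3]$, $[2,3;2;4,4]$ and $[2,1;3;5,5]$. These facets are not in $M$, so $N_1,N_2,N_3\notin\B(M)$ by Lemma \ref{ball}(i). The sets $N_4,N_5,N_6$ are not faces of $\Delta(Q,\pi)$.

It remains to see that $N_i\setminus v\in\Sigma$ for all $v\in N_i$. For $i\le3$, the flip at $v$ of the facet just named is in $M$, which suffices, except in the first three cases of the table below. The table covers all remaining cases.
$$
\begin{array}{l|l}
\text{set}&\text{boundary pair containing it}\\ \hline
N_2\setminus y_2&([2,2;1;3,3],z_3)\\
N_3\setminus z_1&([2,2;1;3,3],z_3)\\
N_3\setminus z_2&([3,1;2;4,4],z_3)\\
N_4\setminus x_a\quad(a\le2)&([a,0;1;4,3],z_2)\\
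N_4\setminus x_3&([3,0;2;4,4],z_1)\\
N_4\setminus z_3&([4,0;3;5,5],z_1)\\
N_5\setminus x_a,\ N_6\setminus x_a\quad(a\le2)&([a,0;1;3,3],z_2)\\
N_5\setminus x_b,\ N_6\setminus y_b\quad(b=4,5)&([3,0;2;b,b],z_1)
\end{array}
$$
In each row the marked position $z_j$ has no partner. This proves the claim.

The sets $N_i$ and their mirror images cover all pairs meeting $\{x_0,x_1,y_0,y_1\}$. The sets \eqref{four} and their mirror images cover all other pairs. So no edge of $\Sigma$ satisfies the Link condition. Since $\Sigma$ has several missing faces, it is not the boundary of a simplex.
\end{proof}

\section{Spheres arising from polarizations}

Fl\o ystad, Gabrielsen and Mafi \cite{FGM} proved that every full-dimensional Cohen--Macaulay proper subcomplex of $\Lambda_\cc$ is a constructible ball. These balls are exactly the ones defined by polarizations of Artinian monomial ideals. In this section we show that their boundaries can fail both properties studied above.

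We start with a result on arbitrary balls. Let $B^{*k}$ be the join of $k$ disjoint copies of $B$.

\begin{theorem}\label{power}
Let $B$ be a ball with $f$ facets, and let $k>f$. Then the sphere $\partial(B^{*k})$ is shellable if and only if both $B$ and $\partial B$ are shellable.
\end{theorem}

\begin{proof}
Fix a shelling of $\Sigma=\partial(B^{*k})$. The link in $\Sigma$ of a facet of the join of the last $k-1$ copies is $\partial B$. So $\partial B$ is shellable. We now construct a shelling of $B$.

The facets of $B^{*k}$ are the sets $X=F_1\cup\dots\cup F_k$, where $F_j$ is a facet of the $j$th copy. Call $v\in X$ an \emph{exit} of $X$ if $X\setminus v$ is a facet of $\Sigma$. For $v\in F_j$, this means that $F_j\setminus v$ is in the boundary of the $j$th copy. If $X$ has exits, choose the exit $v$ for which $X\setminus v$ comes first in the shelling, and give $X$ the color $j$ such that $v\in F_j$.

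A \emph{line in direction $j$} is the set of $f$ facets obtained by fixing $F_i$ for all $i\neq j$. There are $kf^{k-1}>f^k$ lines, and a facet of color $j$ lies on only one line in direction $j$. So for some $j$ there is a line in direction $j$ with no facet of color $j$. Write its facets as $F\cup A$, where $A$ is fixed and $F$ runs over the facets of the $j$th copy, which we identify with $B$.

The set $E$ of exits of $F\cup A$ lying in $A$ does not depend on $F$. It is non-empty, since otherwise any $F$ with a ridge in $\partial B$ would give a facet of color $j$. Hence for every $F$, the first facet of $\Sigma$ contained in $F\cup A$ has the form
$$T(F)=(F\cup A)\setminus e(F)\quad\text{with } e(F)\in E.$$
Order the facets $F$ of $B$ as the facets $T(F)$ are ordered in $\Sigma$.

We verify \eqref{criterion} for this order. Let $R(F)\subset G\subset F$. We claim that
$$R(T(F))\subset G\cup(A\setminus E).$$
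Take $v\in T(F)$ outside the right-hand side. If $v$ is an exit of $F\cup A$, then the other facet of $\Sigma$ containing $T(F)\setminus v$ is $(F\cup A)\setminus v$, which is later than $T(F)$. Otherwise $v\in F\setminus G$, and $F\setminus v$ lies in a second facet $F'$ of $B$. Since $v\notin R(F)$, the facet $T(F')$ is later than $T(F)$. The other facet of $\Sigma$ containing $T(F)\setminus v$ is $(F'\cup A)\setminus e(F)$, which is not earlier than $T(F')$. This proves the claim.

By \eqref{criterion} for $\Sigma$, the facet $T(F)$ is the first one containing $G\cup(A\setminus E)$. Every $T(F'')$ with $F''\supset G$ contains this face. So $F$ is the first facet of $B$ containing $G$, and $B$ is shellable.

For the converse, recall that joins of shellable complexes are shellable. By induction it is enough to shell
\begin{equation}\label{join}
\partial(B*B')=(\partial B*B')\cup(B*\partial B')
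\end{equation}
when $B$, $\partial B$, $B'$ and $\partial B'$ are shellable. First shell $\partial B*B'$. Then add the facets $F\cup F'$, where $F$ runs through a shelling of $B$ in reverse and, for each $F$, the facet $F'$ runs through a shelling of $\partial B'$. By Lemma \ref{interior}, the faces added with $F\cup F'$ form the interval from $(F\setminus R(F))\cup R(F')$ to $F\cup F'$.
\end{proof}

\begin{theorem}\label{polarization}
Among the full-dimensional balls $B$ in the spheres $\Lambda_\cc$,
\begin{itemize}
\item[(i)] there is one for which $\partial B$ is not shellable;
\item[(ii)] there is one for which $\partial B$ is not edge decomposable.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Hall \cite{Ha} showed that cross-polytopes are not always extendably shellable. As recorded in \cite{FGM} (see also \cite{CCMW}), his example gives a full-dimensional ball $H$ in some $\Lambda_\cc$ which is not shellable. The join $H^{*k}$ is a full-dimensional ball in $\Lambda_\cc^{*k}=\Lambda_{(\cc,\dots,\cc)}$. By Theorem \ref{power}, its boundary is not shellable for large $k$.

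(ii) We use the sign patterns of a hyperplane arrangement, as in Lawrence's work on lopsided sets \cite{La}. In the $4$-dimensional space $\RR^5/\RR(1,\dots,1)$, consider the $20$ hyperplanes
$$p_a-p_b=1+\varepsilon_{ab}\qquad(a,b\in[5],\ a\ne b).$$
Here the $\varepsilon_{ab}$ are small and generic, so that hyperplanes with a common point have independent normals. Let $B$ be the nerve of the $40$ open half-spaces bounded by these hyperplanes. Its facets correspond to the regions. So $B$ is a pure full-dimensional proper subcomplex of $\Lambda_\cc$, where $\cc=(1,\dots,1)\in\ZZ^{20}$.

Let $G$ be a face with $20-r$ elements, where $r\ge1$. Let $U$ be the intersection of its half-spaces, and let $L$ be the intersection of the other $r$ hyperplanes. By the nerve theorem, the $(r-1)$-dimensional complex $\lk_B(G)$ is homotopy equivalent to $U\setminus L$. This space is contractible if $U\cap L=\emptyset$, and is homotopy equivalent to $S^{r-1}$ otherwise. By Reisner's criterion $B$ is Cohen--Macaulay, hence a ball. Moreover, $G$ is interior if and only if $U\cap L\ne\emptyset$.

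No five of the hyperplanes meet. Therefore, for each vertex of the arrangement, the $16$ half-spaces containing it form a missing face of the $18$-dimensional sphere $\partial B$. In particular, $\partial B$ is not the boundary of a simplex. It remains to show that any two half-spaces which meet contain a common vertex of the arrangement. Then no edge of $\partial B$ satisfies the Link condition.

Before the perturbation, the two half-spaces have the form $p_a-p_b>\pm1$ and $p_c-p_d>\pm1$. We choose a point $p$ in both as follows.
\begin{itemize}
\item If $b\ne c$ and $a\ne d$, let $p_a=p_c=2$ and $p_b=p_d=0$, and let the other coordinates be $1$.
\item If $b=c$ and $a\ne d$, let $(p_a,p_b,p_d)=(4,2,0)$, and let the other two coordinates be $1$ and $3$. The case $a=d$, $b\ne c$ is symmetric.
\item If $b=c$ and $a=d$, then both signs are negative, since the half-spaces meet. Let $p_a=p_b=0$, and let the other coordinates be $1$.
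\end{itemize}
In each case the graph on $[5]$ joining $i$ and $j$ when $|p_i-p_j|=1$ is connected. A spanning tree gives four unperturbed hyperplanes which meet exactly in $p$. After a small perturbation they meet in a vertex near $p$, which lies in both half-spaces.
\end{proof}

\begin{remark}
Joins of constructible complexes are constructible, and the two pieces in \eqref{join} meet in $\partial B*\partial B'$. So $\partial(B^{*k})$ is constructible whenever $B$ and $\partial B$ are. Applied to a constructible non-shellable $3$-ball, such as Rudin's ball, Theorem \ref{power} therefore gives a constructible sphere which is not shellable. The first such spheres were found by Benedetti and Menara \cite{BM}, already in dimension $3$, using bridge numbers of links. The examples obtained here have large dimension, but need no knot theory.
\end{remark}

\end{document}
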